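# Interacting New Generalized Chaplygin Gas: Stability without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the new generalized Chaplygin gas exchanging energy with dust. We correct its scaling solution and show that it attracts all expanding flat FRW solutions. For a covariant form of the model, we then prove that it is nonlinearly stable under inhomogeneous perturbations of the Einstein equations, provided that it accelerates and that the gas equations are hyperbolic there. The result covers power-law, de Sitter and big rip futures, every closed oriented spatial topology, and slowly varying data of large amplitude.

## 1 Introduction

Supernova observations indicate that the expansion of the universe is accelerating [1]. One candidate for the responsible dark energy is the Chaplygin gas [2]. Its "new generalized" form (NCG) [3] tends at late times to a fluid with any prescribed equation of state parameter $\omega<0$. An exchange of energy between such a gas and dark matter can fix the ratio of their densities, which eases the coincidence problem.

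Zhang and Zhu [4] found a stable scaling solution for the interacting Chaplygin gas. Wu and Yu [5] treated the generalized gas, and Jamil [6] the NCG. Later work considered other couplings and equations of state [7], and exact solutions [8]. These studies concern Friedmann–Robertson–Walker (FRW) metrics. Stability within that class leaves the physical question open, because interacting fluids with a well-behaved background can have growing inhomogeneous modes [9]. Linear perturbations of a model derived from the NCG were studied in [10], and the approach to a big rip was examined by a gradient expansion in [11].

Nonlinear stability without symmetry is known for a single fluid with a cosmological constant [12], including dust [13]. The closest results to ours are those of LeFloch and Wei [14], for an irrotational generalized Chaplygin gas, and of Liu and Wei [15], for a class of fluids containing Chaplygin gases. Both concern one fluid and a de Sitter future. We know of no such theorem for a Chaplygin gas interacting with matter.

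Here we prove one for every $\omega<-1/3$ and a general class of couplings. The two fluids may rotate and move relative to each other. We use the frame equations of [16], and propagate the constraints by allowing torsion, as in [17]. The idea of interpolating between a decaying low norm and a growing high norm comes from work on big bang stability [18].

## 2 Modeling of dynamical system

### 2.1 The critical point

We set $8\pi G=1$. Let $\rho_g$ and $\rho_m$ be the densities of gas and dust, and put $\rho=\rho_g+\rho_m$. The pressure of the NCG is
$$p=\omega A\,a^{-3(1+\omega)(1+\alpha)}\rho_g^{-\alpha},\qquad A>0,\quad \alpha>0,\quad W:=-\omega>0. \tag{1}$$
In a flat FRW universe,
$$3H^2=\rho,\qquad \dot\rho_g+3H(\rho_g+p)=-Q,\qquad \dot\rho_m+3H\rho_m=Q. \tag{2}$$
We put $u=\rho_g/\rho$ and $v=p/\rho$, and take $Q=3H\rho f(u)$. Throughout we assume:

**(F)** The function $f$ is smooth on $[0,1]$, with $f(0)<W$ and $f(1)>0$. The equation $f(u)=W(1-u)$ has exactly one root $u_c$, and $W+f'(u_c)>0$.

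The coupling of [4–6] is $f=c$, and (F) then means $0<c<W$. More generally, $Q=3H(c_1\rho_g+c_2\rho_m)$ satisfies (F) if $c_1>0$ and $c_2<W$.

With $x=\ln a$, Eqs. (1) and (2) give
$$\frac{du}{dx}=-3f-3v+3uv,\qquad 
\frac{dv}{dx}=3v\Big[\frac{\alpha}{u}(u+v+f)-(1+\alpha)(1+\omega)+1+v\Big]. \tag{3}$$
The only critical point with $0<u<1$ and $v<0$ is $(u_c,\omega)$. For $f=c$ it has $u_c=1+c/\omega$.

Eq. (17) of [6] has the opposite sign in front of $(1+\alpha)(1+\omega)$, which leads to $v_c=-(2+\omega)$. The two values agree only for $\omega=-1$. As a check on our sign, the uncoupled solution $\rho_g^{1+\alpha}=Aa^{-3(1+\omega)(1+\alpha)}+Ba^{-3(1+\alpha)}$ has $p/\rho_g\to\omega$.

Define
$$\gamma=\tfrac32(1+\omega),\qquad \beta=1-\gamma,\qquad \bar H(x)=H_*e^{-\gamma x},\qquad (3H_*^2)^{1+\alpha}=Au_c^{-\alpha}.$$
The critical point is the scaling solution $H=\bar H(x)$. Its deceleration parameter is $-\beta$, so it accelerates exactly when $\omega<-1/3$. The Jacobian $J$ of (3) there has characteristic equation
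$$\mu^2+3\Big(2W+f'(u_c)+\frac{\alpha W}{u_c}\Big)\mu+9W(1+\alpha)\big(W+f'(u_c)\big)=0. \tag{4}$$
By (F), both roots have negative real part.

**Theorem 1.** *Every solution of (3) with $0<u<1$ and $v<0$ converges exponentially to $(u_c,\omega)$. If $f=c\ge1+\omega$, the phantom region $u+v<0$ is forward invariant, and every solution starting with $u+v>0$ crosses the phantom divide exactly once.*

*Proof.* Put $z=v/\omega$ and $\varphi(u)=f(u)/[W(1-u)]$. Then (3) reads
$$\frac{du}{dx}=3W(1-u)(z-\varphi),\qquad \frac{d\ln z}{dx}=-\frac\alpha u\frac{du}{dx}-3W(1+\alpha)(z-1).$$
Consider the Volterra-type function
$$\mathcal L=z-1-\ln z+\alpha\int_{u_c}^u\frac{\varphi(s)-1}{s}\,ds .$$
By (F), it is nonnegative and has compact sublevel sets in $(0,1)\times(0,\infty)$. Its derivative is
$$\frac{d\mathcal L}{dx}=-3W\Big[\alpha\frac{1-u}{u}(z-\varphi)^2+(1+\alpha)(z-1)^2\Big],$$
which is negative away from the critical point. This proves convergence, and (4) makes it exponential.

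If $f=c\ge 1+\omega$, then on the line $u+v=0$ we have $d(u+v)/dx=3(1+\alpha)[(1+\omega)u-c]<0$. Also $c>W(1-W)$, so $u_c+\omega<0$. This gives the second claim. ∎

### 2.2 The model without symmetry

Let $V$ and $U$ be the unit four-velocities of dust and gas. Put $h=\rho_g+p$ and $\theta=\nabla_aV^a$. In (1) we replace the scale factor by $e^\psi$, where $\psi$ is a scalar field carried by the gas. The equations are
$$G_{ab}=T_{ab}:=\rho_mV_aV_b+hU_aU_b+pg_{ab}, \tag{5}$$
$$\nabla_a(\rho_mV^aV^b)=QV^b=-\nabla_a(hU^aU^b+pg^{ab}),\qquad Q=\theta\rho f(u), \tag{6}$$
$$3U^a\nabla_a\psi=(1-\sigma)\theta+\sigma\nabla_aU^a. \tag{7}$$
The transfer is along $V$, so the dust moves on geodesics, as in [9]. Replacing $3H$ by a local expansion scalar follows [19]. The real constant $\sigma$ is free. For $\sigma=1$, $e^{-3\psi}$ is a conserved number density of the gas. For every $\sigma$, the flat FRW reduction is (2).

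We shall see that the squared sound speed of the gas is
$$c_s^2=-\frac{\alpha v}{u}+\sigma(1+\omega)(1+\alpha)\frac{v}{u+v}. \tag{8}$$
Call $(u,v)$ **regular** if $u+v\neq0$ and $c_s^2>0$. If $u+v=0$, the Euler equation degenerates, and if $c_s^2<0$ it is not hyperbolic. For $\sigma=0$ and $f=c$, the critical point is regular for every admissible coupling except $c=W(1-W)$.

Let $\Sigma$ be a closed oriented three-manifold. It is parallelizable, so we fix a global frame $Y_k$ and use it to define Sobolev norms. A *data set* consists of a smooth metric, a second fundamental form, and values of $\rho_m,\rho_g,\psi,U,V$ on $\Sigma$, satisfying the Einstein constraints. The unit normal is $n$.

We use an orthonormal frame with $e_0=V$, parallel transported along $V$. Indices $a,b,c,d,r$ run from 0 to 3, and $i,j,k,l,m,n$ from 1 to 3. The connection coefficients $\Gamma_{abc}=g(\nabla_{e_a}e_b,e_c)$ are
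$$\Gamma_{0bc}=0,\qquad \Gamma_{i0j}=K_{ij},\qquad \Gamma_{ijk}=\epsilon_{jkl}N_{il}.$$
Thus $\theta=K_{ii}$, and the antisymmetric part of $K$ is the vorticity of the dust. In coordinates $(\tau,y)$, with $y\in\Sigma$ constant along the dust,
$$e_0=\xi_0\partial_\tau,\qquad e_i=\xi_i\partial_\tau+e_i^kY_k.$$
The time function $\tau$ is fixed by Eq. (14) below, with $\tau=\tau_0$ and $\xi_0=\theta/3$ on $\Sigma$.

Given $\tau_0$ and a frame on $\Sigma$, the data determine the initial values of all these fields. Indeed, they determine the connection along directions tangent to $\Sigma$, and $\Gamma_{0bc}=0$ supplies the remaining direction.

With $\bar H=\bar H(\tau)$, the dimensionless unknowns are
$$\Phi=\Big(\frac{K_{ij}}{\bar H}-\delta_{ij},\ \frac{N_{ij}}{\bar H},\ \frac{\xi_0}{\bar H}-1,\ \frac{\xi_i}{\bar H},\ \frac{e_i^k}{\bar H},\ \frac{\rho_m}{3\bar H^2}-1+u_c,\ \frac{p}{3\bar H^2}-\omega,\ \psi-\tau,\ U^i\Big).$$
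On the scaling solution with $\tau=x$, all entries vanish except $E=(e_i^k/\bar H)$. This entry is proportional to $e^{-\beta\tau}$, and measures the Hubble radius against the size of space.

**Theorem 2.** *Let $\omega<-1/3$, and let $(u_c,\omega)$ be regular. For every $\Sigma$ there are an integer $M$ and constants $\varepsilon,\lambda,C>0$ with the following property. Every data set with $\|\Phi(\tau_0)\|_{H^M}\le\varepsilon$ has a smooth development solving (5)–(7) on $[\tau_0,\infty)\times\Sigma$, unique in the above gauge. Moreover:*

*(a) One has*
$$\|\Phi(\tau)\|_{C^1}\le C\,\|\Phi(\tau_0)\|_{H^M}\,e^{-\lambda(\tau-\tau_0)}.$$
*In particular $u\to u_c$, $v\to\omega$ and $3\rho/\theta^2\to1$ uniformly. The relative velocity of the fluids tends uniformly to zero, as do the shear and vorticity of the dust divided by $\theta$.*

*(b) If $\omega\ge-1$, all causal geodesics are future complete.*

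*(c) If $\omega<-1$, every future inextendible causal curve has finite length, and the scalar curvature diverges along it. Null geodesics are future complete if and only if $\omega\ge-5/3$.*

For exact FRW metrics, the threshold $-5/3$ was found in [20]. The proof of Theorem 2 occupies Sections 2.3–2.6.

### 2.3 Evolution equations

**Gravity.** To a tensor $X_{abcd}$ antisymmetric in each pair of indices, associate the matrices
$$P_{ij}=X_{0i0j},\quad S_{ij}=\tfrac12\epsilon_{jkl}X_{0ikl},\quad \tilde S_{ij}=\tfrac12\epsilon_{ikl}X_{kl0j},\quad \tilde P_{ij}=\tfrac14\epsilon_{ikl}\epsilon_{jmn}X_{klmn}.$$
Its contraction $\mathrm{Ric}(X)_{bc}=\eta^{ad}X_{abcd}$ has components
$$\mathrm{Ric}_{00}=-\mathrm{tr}P,\quad \mathrm{Ric}_{0j}=-\epsilon_{jkl}S_{kl},\quad \mathrm{Ric}_{j0}=\epsilon_{jkl}\tilde S_{kl},\quad \mathrm{Ric}_{ij}=P_{ij}+\tilde P_{ji}-\delta_{ij}\mathrm{tr}\tilde P. \tag{9}$$
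The tensor $X$ has all the Riemann symmetries exactly when $P$ and $\tilde P$ are symmetric, $\tilde S=S^T$ and $\mathrm{tr}S=0$.

Let $\hat R_{abcd}$ be the usual expression for $g(R(e_a,e_b)e_c,e_d)$ in terms of $\Gamma$, with $[e_a,e_b]$ replaced by $\nabla_{e_a}e_b-\nabla_{e_b}e_a$. Let $\mathcal S$ be the algebraic curvature tensor with zero Weyl part and Einstein tensor $T$. Put $\mathcal W=\hat R-\mathcal S$.

Eq. (5) says that $\mathcal W$ is a Weyl tensor. As evolution equations we keep only the consequences $\tilde P=-P$ and $\tilde S=S$ for $\mathcal W$. Written out using (9), they are
$$e_0K_{ij}+\epsilon_{ikl}e_kN_{lj}=-K_{ik}K_{kj}+\tfrac12\epsilon_{ikl}\epsilon_{jmn}K_{km}K_{ln}+\mathcal Q_{ij}(N)+T_{ij}-\tfrac12(T_{00}+T_{kk})\delta_{ij}, \tag{10}$$
$$e_0N_{ij}-\epsilon_{ikl}e_kK_{lj}=-K_{ik}N_{kj}+\epsilon_{ikl}(K_{lm}\Gamma_{kmj}-\Gamma_{klm}K_{mj})-\epsilon_{ijk}T_{0k}. \tag{11}$$
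Here $\mathcal Q_{ij}$ is a quadratic form with constant coefficients. The left sides have the symmetric form of Maxwell's equations. Solutions of (5) also satisfy the Raychaudhuri equation
$$e_0\theta=\mathcal R:=-K_{ij}K_{ji}-\tfrac12(T_{00}+T_{kk}). \tag{12}$$

**Frame and time function.** The relation $[e_0,e_i]=-K_{ij}e_j$ gives
$$e_0(e_i^k)=-K_{ij}e_j^k,\qquad e_0\xi_i-e_i\xi_0=-K_{ij}\xi_j. \tag{13}$$
We put $\zeta=\psi-\tau$ and $\ell=\theta/(3\xi_0)-1$, and impose
$$e_0\xi_0-e_i\xi_i=\xi_0\mathcal R/\theta+\xi_0^2(2\ell+\zeta). \tag{14}$$
Since $\xi_a=e_a\tau$, this is a semilinear wave equation for $\tau$. It can therefore be imposed near $\Sigma$ in any smooth development with $\theta>0$. Its source drives $\tau$ towards $\psi$. This lets the slices follow a big rip that occurs at different proper times in different places.

**Matter.** The dust obeys
$$e_0\rho_m=-\theta\rho_m+Q. \tag{15}$$
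Since $\theta=K_{ii}$ is one of the unknowns, neither (15) nor $Q$ loses a derivative.

The gas obeys $U^a\nabla_a\rho_g+h\nabla_aU^a=-QU^0$, together with its Euler equation and (7). By (1), we may use $(p,\psi)$ in place of $(\rho_g,\psi)$. At regular points these equations are equivalent to
$$\begin{aligned}
U^a\nabla_ap+hc_s^2\nabla_aU^a&=\Pi:=p\big[\alpha QU^0/\rho_g-(1+\omega)(1+\alpha)(1-\sigma)\theta\big],\\
hU^a\nabla_aU^b+(g^{ab}+U^aU^b)\nabla_ap&=-Q(V^b-U^0U^b),\\
U^a\nabla_a\psi+\nu U^a\nabla_ap&=\tfrac13(1-\sigma)\theta+\nu\Pi,
\end{aligned}\tag{16}$$
where $\nu=\sigma/(3hc_s^2)$ and $c_s^2$ is given by (8).

Multiply the three lines by $\delta p/(h^2c_s^2)$, $\delta U_b/h$ and $\delta\psi+\nu\,\delta p$, where $U^b\delta U_b=0$, and add. The coefficient of $e_a$ is then the symmetric bilinear form associated with
$$U^a\Big[\frac{\delta p^2}{h^2c_s^2}+\delta U^b\delta U_b+(\delta\psi+\nu\,\delta p)^2\Big]+\frac{2\,\delta p\,\delta U^a}{h}.$$
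Its contraction with $\xi_a$ is positive definite when $\xi_0>0$ and $U^i,\xi_i$ are small. This holds for either sign of $h$.

**The reduced system.** It consists of (10), (11) and (13)–(16). These equations are homogeneous if $e_a,K,N,\xi_a$ have weight one and the densities and pressure have weight two. Also $e_a\bar H=-\gamma\xi_a\bar H$, and (1) becomes
$$\frac{p}{3\bar H^2}=\omega u_c^\alpha e^{-2\gamma(1+\alpha)\zeta}\Big(\frac{\rho_g}{3\bar H^2}\Big)^{-\alpha}. \tag{17}$$
Hence the reduced system is autonomous in $\Phi$:
$$A^0(\Phi)\partial_\tau\Phi+A^k(\Phi)Y_k\Phi=\mathcal F(\Phi),\qquad A^k(0)=0,\quad \mathcal F(0)=0. \tag{18}$$
The matrices are symmetric, and $A^k(0)=0$ because $A^k$ carries a factor $E$. The matrix $A^0$ is positive definite near any state with $(u,v)$ regular, $\theta,\xi_0>0$ and $U^i=\xi_i=0$.

We use the standard theory of such systems [21]. Smooth initial values in the region where $A^0>0$ have a unique local smooth solution. On compact time intervals it depends continuously on its initial value in $H^M$, for $M\ge3$. It continues as long as it remains in a compact subset of that region with bounded $C^1$ norm.

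### 2.4 Propagation of the constraints

**Lemma 1.** *A smooth solution of (18) arising from a data set solves (5)–(7).*

*Proof.* By (13), the $e_a$ remain linearly independent. Declare them orthonormal, and define a metric connection $\nabla$ by $\Gamma$. Its torsion $\Theta$ satisfies $\Theta(e_0,\cdot)=0$, again by (13). Its curvature is $R_{abcd}=\hat R_{abcd}+\Theta^r_{ab}\Gamma_{rcd}$. Eqs. (15) and (16) give (6) and (7) for this connection, so $\nabla^aT_{ab}=0$.

Represent a two-form by the pair $(F_{0i},\frac12\epsilon_{ikl}F_{kl})$. The Hodge star maps $(\mathbf x,\mathbf y)$ to $(\mathbf y,-\mathbf x)$. Write $*X$ and $X*$ for the duals on the first and second index pairs.

By (10) and (11), the blocks $(P,S,\tilde S,\tilde P)$ of $\mathcal W$ are $(P,S,S,-P)$. Those of $*\mathcal W$ are therefore $(S,-P,-P,-S)$, and $*\mathcal W*=-\mathcal W$. Put
$$\chi_1=\mathrm{tr}P,\quad \chi_2=\mathrm{tr}S,\quad \mathbf p_j=\epsilon_{jkl}P_{kl},\quad \mathbf s_j=\epsilon_{jkl}S_{kl},$$
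and let $F$ be the two-form $(-\mathbf s,\mathbf p)$. Then (9) gives
$$\mathrm{Ric}(\mathcal W)=\chi_1\eta+F,\qquad \mathrm{Ric}(*\mathcal W)=\chi_2\eta+*F. \tag{19}$$
It also gives $\mathrm{Ric}(*\mathcal S)=0$ and $\mathrm{Ric}(*\mathcal S*)=T$.

If $\chi=(\chi_1,\chi_2,\mathbf p,\mathbf s)$ vanishes, then $\mathcal W$ is a Weyl tensor. In general, therefore, the cyclic sum $\hat R_{[abc]d}=\mathcal W_{[abc]d}$ is a linear function of $\chi$. We write $\equiv$ for equality up to terms linear and homogeneous in $(\chi,\Theta)$, with smooth coefficients.

The first Bianchi identity with torsion gives $\nabla_{[a}\Theta^d_{bc]}\equiv0$. Evaluating it on $(e_0,e_i,e_j)$ and using $\Theta(e_0,\cdot)=0$, we obtain
$$e_0\Theta^d_{ij}\equiv0. \tag{20}$$
The second Bianchi identity gives $\nabla_{[a}R_{bc]dr}\equiv0$. The cyclic derivative of $R-\hat R$ is $\equiv0$ by the first identity. Hence the divergences of $*\hat R$ and $*\hat R*$ on their first index are $\equiv0$. Contracting, and using (19) and $\nabla^aT_{ab}=0$, we get
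$$\nabla^b(\chi_1\eta+F)_{bc}\equiv0,\qquad \nabla^b(\chi_2\eta+*F)_{bc}\equiv0.$$
With grad, div and curl formed from the $e_i$, these equations read
$$\begin{aligned}
e_0\chi_1+\operatorname{div}\mathbf s&\equiv0,& e_0\mathbf s+\operatorname{grad}\chi_1-\operatorname{curl}\mathbf p&\equiv0,\\
e_0\chi_2-\operatorname{div}\mathbf p&\equiv0,& e_0\mathbf p-\operatorname{grad}\chi_2+\operatorname{curl}\mathbf s&\equiv0.
\end{aligned}\tag{21}$$
The slices are spacelike, so (20) and (21) form a linear homogeneous symmetric hyperbolic system.

It remains to check the initial values. Along directions tangent to $\Sigma$, $\nabla$ agrees with the Levi-Civita connection of any Lorentzian metric inducing the data. So $\Theta$ vanishes on tangent vectors, and hence on all vectors at $\Sigma$, since $e_0$ is transverse.

For the same reason, the curvature components whose first index pair is tangent to $\Sigma$ agree with those of that metric. Only these components enter $n^b(*R)_{bacd}$. Thus $n^b\mathrm{Ric}(*R)_{bc}=0$, and the Einstein constraints give $n^b\mathrm{Ric}(*R*)_{bc}=n^bT_{bc}$. By (19),
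$$n^b(\chi_1\eta+F)_{bc}=n^b(\chi_2\eta+*F)_{bc}=0.$$
Contraction with $n^c$ gives $\chi_1=\chi_2=0$, and then $F=0$ because $n$ is timelike.

It follows that $\chi$ and $\Theta$ vanish everywhere. So $\nabla$ is the Levi-Civita connection and $G=T$. ∎

### 2.5 Linearization about the critical point

**Lemma 2.** *Let $\omega<-1/3$ and let $(u_c,\omega)$ be regular. Solutions of (18) arising from data sets satisfy, for small $\Phi$,*
$$\partial_\tau\Phi=L\Phi+O\big(|\Phi|^2+|\Phi||Y\Phi|\big), \tag{22}$$
*where $L$ is a constant matrix whose eigenvalues have negative real parts.*

*Proof.* By Lemma 1, we may use (12) in place of the trace of (10). Write a prime for $\partial_\tau$, and $\simeq$ for equality up to the error in (22). We have $e_i/\bar H=\hat\xi_i\partial_\tau+E_i^kY_k$, where $\hat\xi_i=\xi_i/\bar H$. So $e_i\Phi/\bar H\simeq0$, and to first order $e_i$ acts only on the factors of $\bar H$.

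Put $\Omega=3\rho/\theta^2$. We replace the five scalar components of $\Phi$ by $(u,v,\Omega,\ell,\zeta)$. This change is a local diffeomorphism: by (17), $(u,v,\zeta)$ determine $\rho/\bar H^2$, and then $\Omega$ and $\ell$ determine $\theta/\bar H$ and $\xi_0/\bar H$.

To first order $\nabla_aU^a$ equals $\theta$, and the scalar matter equations are those of FRW. Eqs. (7), (12) and (14) give $\zeta'\simeq\ell$ and $\ell'\simeq-2\ell-\zeta$. They also give $(\ln\Omega)'\simeq(1+3v)(\Omega-1)$. The scalar sector is therefore
$$\begin{pmatrix}u\\v\end{pmatrix}'\simeq J\begin{pmatrix}u-u_c\\v-\omega\end{pmatrix},\qquad \Omega'\simeq-2\beta(\Omega-1),\qquad \zeta'\simeq\ell,\qquad \ell'\simeq-2\ell-\zeta.$$
Its eigenvalues are the roots of (4), $-2\beta$, and $-1$ twice.

From (13), with $e_i\xi_0=-\gamma\xi_i\bar H$ to first order,
$$E'\simeq-\beta E,\qquad \hat\xi_i'\simeq-\hat\xi_i.$$

The linearized Euler equation is
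$$h\big((U^i)'+U^i\big)-2\gamma p\,(\hat\xi_i+U^i)=(Q/\bar H)U^i.$$
At the critical point, $Q/\bar H+2\gamma p=3W\rho(W-u_c)=-3Wh$. Hence
$$(U^i)'\simeq-(1+3W)U^i+(2\gamma p/h)\,\hat\xi_i.$$

In (11), the terms containing $\Gamma$ cancel when $K$ is a multiple of the identity. So
$$(N/\bar H)'\simeq-\beta N/\bar H+\text{terms linear in }\hat\xi_i\text{ and }U^i.$$

Finally, let $D$ be the trace-free part of $K/\bar H$. The term $\frac12\epsilon\epsilon KK$ in (10) is the cofactor matrix of $K$. Its trace-free part is $-\bar H^2D^T$ to first order. Thus
$$D'\simeq(\gamma-2)D-D^T.$$
The eigenvalue is $-(2+\beta)$ on symmetric matrices and $-\beta$ on antisymmetric ones.

The full system is block triangular, and $\beta>0$. ∎

### 2.6 Proof of Theorem 2

Since (18) is autonomous, we measure $\tau$ from $\tau_0$. Put $\varepsilon_0=\|\Phi(0)\|_{H^M}$, and suppose that $\|\Phi\|_{C^1}\le\delta$ on $[0,\tau_1)$. The constants $M$, $\delta$ and $\varepsilon$ will be chosen in that order.

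*High norm.* Write (18) as
$$\partial_\tau\Phi+B^k(\Phi)Y_k\Phi=L_0\Phi+\mathcal G(\Phi),$$
where $L_0$ is constant, $B^k(0)=0$, and $\mathcal G$ vanishes to second order. Apply a product $Y^I$ of at most $M$ frame fields. By the Moser inequalities [21],
$$\|Y^I\mathcal G(\Phi)\|_{L^2}+\|[Y^I,B^kY_k]\Phi\|_{L^2}\le C_M\|\Phi\|_{C^1}\|\Phi\|_{H^M}.$$
Define
$$\mathcal E=\sum_{|I|\le M}\int_\Sigma\langle A^0(\Phi)Y^I\Phi,Y^I\Phi\rangle.$$
We integrate by parts using the symmetry of $A^k$. The terms containing $\partial_\tau A^0$ or the divergence of $A^kY_k$ are bounded by $C\delta\,\mathcal E$. This gives
$$\mathcal E'\le(2\Lambda+C_M\delta)\,\mathcal E.$$
Here $\Lambda$ is the norm of $L_0$ in the inner product $A^0(0)$, so **it does not depend on $M$**. For small $\delta$,
$$\|\Phi(\tau)\|_{H^M}\le C\varepsilon_0e^{(\Lambda+1)\tau}. \tag{23}$$

*Low norm.* By Lemma 2, there are $\lambda_0>0$ and a constant inner product in which $\langle L\Phi,\Phi\rangle\le-2\lambda_0|\Phi|^2$. Along each dust line, (22) gives
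$$\partial_\tau|\Phi|^2\le(-4\lambda_0+C\delta)|\Phi|^2.$$
For small $\delta$,
$$\|\Phi(\tau)\|_{C^0}\le C\varepsilon_0e^{-\lambda_0\tau}. \tag{24}$$

*Interpolation.* Choose $M$ so large that
$$\lambda:=(1-3/M)\lambda_0-3(\Lambda+1)/M>0.$$
Then (23) and (24) imply
$$\|\Phi\|_{C^1}\le C\|\Phi\|_{H^3}\le C\|\Phi\|_{L^2}^{1-3/M}\|\Phi\|_{H^M}^{3/M}\le C\varepsilon_0e^{-\lambda\tau}.$$
If $C\varepsilon\le\delta/2$, this improves the assumed bound. The solution is therefore global, and (a) follows.

*Causal curves.* Along a future directed causal curve with tangent $k=k^ae_a$ and parameter $s$,
$$\frac{d\tau}{ds}=\xi_ak^a=\bar Hk^0\big(1+O(e^{-\lambda\tau})\big).$$
Also $|dy/d\tau|$ is bounded. Since $\Sigma$ is compact, $\tau\to\infty$ on every future inextendible causal curve.

On an affinely parametrized geodesic, $dk^0/ds=-K_{ij}k^ik^j$. Hence
$$\frac{d\ln k^0}{d\tau}=-\frac{k^ik^i}{(k^0)^2}+O(e^{-\lambda\tau}).$$
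For a unit timelike geodesic, $k^0$ is therefore bounded, and $k^0\ge1$. So $ds/d\tau$ is comparable to $e^{\gamma\tau}$, and the geodesic is complete exactly when $\gamma\ge0$.

For a null geodesic, $k^0$ is comparable to $e^{-\tau}$. So $ds/d\tau$ is comparable to $e^{(1+\gamma)\tau}$, and the geodesic is complete exactly when $\gamma\ge-1$, that is, $\omega\ge-5/3$.

If $\gamma<0$, the length of any causal curve is at most $\int k^0ds\le C\int e^{\gamma\tau}d\tau<\infty$. The scalar curvature equals $\rho(1-3v)$, which is comparable to $e^{-2\gamma\tau}$ and so diverges. This proves (b) and (c). ∎

**Sharpness.** The condition $\omega<-1/3$ cannot be dropped. Eqs. (3) also hold in an expanding closed FRW universe. Take $\Sigma=S^3$ with radius $r_0a$, and $(u,v)=(u_c,\omega)$. The initial value of $\Phi$ is $O(1/r_0)$, but the Friedmann equation gives
$$1-\Omega^{-1}=\frac{e^{-2\beta x}}{r_0^2H_*^2}.$$
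For $\omega\ge-1/3$ this does not tend to zero, so (a) fails.

### 2.7 Data far from the critical point

Let $\mathcal D$ be the set of points whose forward orbit under (3) consists of regular points. Under the hypotheses of Theorem 2, it contains a neighbourhood of the critical point. If $\sigma=0$ and $f=c\ge1+\omega$, Theorem 1 shows that it contains the whole phantom region.

**Theorem 3.** *Assume the hypotheses of Theorem 2. Global existence, the decay $\|\Phi\|_{C^1}=O(e^{-\lambda\tau})$, and conclusions (b) and (c) hold for the following data, and for all data sets sufficiently close to them in $H^{M+1}$.*

*(i) A slice of any expanding flat FRW solution with $(u,v)\in\mathcal D$, on a torus of any size.*

*(ii) For all sufficiently large $r_0$, the data with metric $r_0^2g_0$, second fundamental form $H_0r_0^2g_0$, and*
$$U=V=n,\qquad \rho=3H_0^2+\frac{\mathrm{Scal}(g_0)}{2r_0^2},\qquad \rho_g=u_0\rho,\qquad \psi=\psi_0.$$
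*Here $g_0$ is any metric on $\Sigma$, and $H_0>0$ is a constant. The smooth functions $u_0,\psi_0$ are arbitrary, except that for $\rho=3H_0^2$ they must give $(u,v)\in\mathcal D$ at every point.*

*Proof.* The data in (ii) satisfy the constraints. As $r_0\to\infty$, their values $\Phi(\tau_0)$ converge in $H^M$ to a limit with $E=N=0$, $\xi_i=U^i=0$ and $K=H_0\delta$. The solution $\Phi_*$ of (18) with this initial value evolves each dust line as a separate flat FRW universe. In case (i), let $\Phi_*$ be the FRW solution itself.

In both cases (7) and (14) reduce exactly to
$$\zeta'=\ell,\qquad \ell'=-(1+\ell)(2\ell+\zeta).$$
The function $\ell-\ln(1+\ell)+\zeta^2/2$ has compact sublevel sets on $\ell>-1$, and its derivative is $-2\ell^2$. By LaSalle's principle, $(\zeta,\ell)\to0$. Hence $\psi\to\infty$, and Theorem 1 gives $(u,v)\to(u_c,\omega)$. In case (i), also $E\propto e^{\gamma\tau-\psi}\to0$.

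The limit is an exponentially stable equilibrium of the ordinary differential equations for $(u,v,\zeta,\ell)$, and $\Sigma$ is compact. So the convergence is uniform in $y$, together with all $y$-derivatives. Therefore $\|\Phi_*(\tau_1)\|_{H^M}<\varepsilon/2$ for some $\tau_1$.

Since $(u,v)$ remains regular, (18) is symmetric hyperbolic near $\Phi_*$ on $[\tau_0,\tau_1]$. By continuous dependence, nearby solutions exist up to $\tau_1$ and satisfy $\|\Phi(\tau_1)\|_{H^M}<\varepsilon$. Lemma 1 and the argument of Section 2.6 then apply. ∎

## 3 Conclusion

The scaling solution of the interacting NCG has total equation of state parameter $\omega$. For the coupling of [6], its gas fraction is $1+c/\omega$. It attracts all expanding flat FRW solutions with positive densities.

When it is regular and accelerating, it is also an attractor of the full Einstein equations (5)–(7). The ratio of dark matter to dark energy then tends to the same constant everywhere. This remains true for slowly varying data in which that ratio differs greatly from place to place. For $\omega<-1$, the big rip survives the perturbation.

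The results have three limitations. The FRW equations do not fix the direction of momentum transfer, and we have treated transfer along the dust velocity. The required Sobolev index is large and has not been optimized. Finally, the Euler equation degenerates at $\rho_g+p=0$, so Theorems 2 and 3 apply only after the last phantom crossing.
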